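\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sO}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Diff}{\mathcal D\mathit{iff}}
\newcommand{\sHom}{\mathcal H\mathit{om}}
\newcommand{\sEnd}{\mathcal E\mathit{nd}}

\begin{document}
\parskip6pt

\title[Shtukas and the Malcev--Grothendieck theorem]{Shtukas and the failure of the Malcev--Grothendieck theorem in positive characteristic}
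\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F35; 14G17, 14D24, 11G09}
\keywords{Stratified bundle, numerically flat bundle, fundamental group scheme, shtuka}

\begin{abstract}
In every positive characteristic we construct a morphism of smooth projective varieties which is an isomorphism on \'etale and on Nori fundamental groups, but not on $S$-fundamental group schemes, and along which a family of stratified bundles fails to extend.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f:Y\to X$ be a morphism of smooth projective varieties over an algebraically closed field $k$, inducing an isomorphism of \'etale fundamental groups. If $k=\mathbb C$, then $X$ and $Y$ have the same flat bundles. This comes from the Malcev--Grothendieck theorem \cite{Gr}: a homomorphism of finitely generated groups which is bijective on profinite completions induces an equivalence between their representations on finitely presented modules over \emph{any commutative ring}. In particular the representation schemes are isomorphic, and hence so are the schemes of framed flat bundles \cite{Si}. Thus every algebraic family of flat bundles on $Y$ comes from a unique family on $X$.

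In characteristic $p>0$ two Tannaka categories take the place of flat bundles. One consists of the stratified bundles, i.e., the vector bundles with an action of all differential operators. The other consists of the numerically flat bundles, and its dual is the $S$-fundamental group scheme $\pi^S$ \cite{La1}. There is no discrete group behind either category. Nevertheless much work has confirmed that both are governed by finite coverings.

Esnault and Mehta proved Gieseker's conjecture that a simply connected $X$ has only trivial stratified bundles \cite{Gi,EM1}. They also showed that $\pi^S$ vanishes when Nori's group scheme $\pi^N$ does \cite{EM2}. The homotopy sequence of stratified fundamental group schemes, studied by Ph\`ung H\^o Hai \cite{Ha}, is exact for smooth projective maps by dos Santos \cite{dS}. Esnault asked whether Grothendieck's theorem holds for stratified bundles \cite[Question~3.2(i)]{Es}. The answer is yes when $f$ is surjective, by work of Biswas--Kumar--Parameswaran, Sun--Zhang and Langer \cite{BKP,SZ,La2}, and $f^*$ is fully faithful for arbitrary $f$ \cite{SZ}. These proofs of essential surjectivity specialize $f$ to finite fields.

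In this work we show that the Malcev--Grothendieck theorem is false in characteristic $p$, both for families of stratified bundles and for numerically flat bundles. Let $k$ be any algebraically closed field of characteristic $p$ other than $\Fb_p$. We construct a smooth projective variety $X/k$ of dimension $6$ and a smooth connected divisor $f:Y\hookrightarrow X$ with the following properties.
\begin{enumerate}
\item $f$ induces isomorphisms on $\pi_1^{\text{\'et}}$ and on $\pi^N$ (Theorem \ref{thm:iso}, Corollary \ref{cor:nori}).
\item There is a family of stratified bundles on $Y$, parametrized by the affine line, which does not come from $X$, not even over a non-empty open subset of the line (Theorem \ref{thm:family}).
\item $\pi^S(Y)\to\pi^S(X)$ is not an isomorphism (Theorem \ref{thm:S}).
\item $f$ is a geometric generic fibre of a morphism of smooth projective families over a curve over $\Fb_p$, no closed fibre of which is an isomorphism on $\pi_1^{\text{\'et}}$ (Theorem \ref{thm:closed}).
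\end{enumerate}
The condition on $k$ is needed for (1) and (3) to hold together, as $\pi^S=\pi^N$ over $\Fb_p$. We do not settle Esnault's question for a single stratified bundle: each individual member of the family in (2) does extend to $X$. By (4), however, the hypothesis of that question is not preserved under specialization to finite fields.

The variety $X$ is a moduli space of quaternionic shtukas with legs $(\theta,\theta,0,0,0,0)$, where $\theta\in k$ is transcendental, and $Y$ is the locus where the two modifications at $\theta$ cancel. The universal shtuka is a family of bundles $E_s$, $s\in\P^1$, such that the Frobenius pull-back of $E_s$ is $E_{s^q}$ unless $s^q$ is a leg. Families permuted by Frobenius in this way go back to Laszlo \cite{Las}. The leg $\theta$ is present on $X$ and absent on $Y$, and this gives (2) and (3). The main work is to show that \'etale coverings do not notice it. When all legs are at one closed point we prove this by a Lefschetz argument. The divisors used there are analogues of the Goren--Oort divisors of Hilbert modular varieties, cf.\ \cite{He,TX,RX}. We then move the legs apart with partial Frobenius maps, a device due to Drinfeld \cite{Dr} and used for cohomology by Xue \cite{Xu}.

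\section{Shtukas}\label{sec:sht}

In this section we introduce the moduli spaces and determine an ample class and the cotangent bundle.

Fix a power $q\geq4$ of $p$ and an algebraic closure $\Fb$ of $\F_q$. The $q$-th power Frobenius of an $\F_q$-scheme is denoted by $F$. Let $C=\P^1_{\F_q}$, with coordinate $t$. For an $\F_q$-scheme $S$ put $\sigma=F\times\mathrm{id}$ on $S\times C$. For $x\in C(S)$ let $\Gamma_x$ be its graph, let $x^q=x\circ F$, and write $\sE|_x$ for the restriction of a sheaf $\sE$ to $\Gamma_x\cong S$. Then
\begin{equation}\label{eq:sigma}
\sigma^{-1}(\Gamma_x)=\Gamma_{x^q},\qquad (\sigma^*\sE)|_{x^q}=F^*(\sE|_x).
\end{equation}
Being a Frobenius pull-back, $\sigma^*\sE$ has a canonical $\sO_C$-linear connection $\nabla$ in the direction of $S$.

Choose a quaternion algebra over $\F_q(t)$ ramified at eight places, all different from $0$ and $\infty$, and a sheaf $\sD$ of maximal orders in it. Let $U\subset C$ be the complement of these places and of $\infty$. A \emph{$\sD$-bundle} on $S$ is a right $\sO_S\boxtimes\sD$-module $\sE$, locally free of rank one. It is a vector bundle of rank $4$ on $S\times C$.

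A \emph{line} of $\sE$ at $x\in U(S)$ is a $\sD$-stable subbundle $A\subset\sE|_x$ of rank $2$. It defines two modifications
$$\sE^-(A)=\ker(\sE\to\sE|_x/A),\qquad \sE^+(A)=\sE^-(A)(\Gamma_x),$$
with $\sE^-(A)\subset\sE\subset\sE^+(A)$. Each of them has a unique line $B$ at $x$, the \emph{return line}, along which the modification of the opposite sign gives back $\sE$.

Suppose that $S$ lies over an algebraically closed field and that $x$ is constant. Then $\sD|_x$ is a matrix algebra and $\sE|_x=V\oplus V$ with $V$ of rank $2$. In this case we identify lines with line subbundles of $V$, and then $B\cong V/A$.

\begin{defn}
Let $N\in\{2,4,6\}$ and $\eps=\pm$. A \emph{shtuka of type $(N,\eps)$} on $S$, with legs $x_1,\dots,x_N\in U(S)$, is a chain of $\sD$-bundles $\sE_0,\dots,\sE_N$ together with an isomorphism $\sigma^*\sE_N\cong\sE_0$. Here $\sE_j$ is the modification of $\sE_{j-1}$ along a line $A_j$ at $x_j$, and the signs of the modifications alternate, starting with $\eps$.
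\end{defn}

We write $B_j$ for the return line of the $j$-th step, $\sE$ for $\sE_N$, and $\tau:\sigma^*\sE\dashrightarrow\sE$ for the composite of all the steps. If $x_j=x_{j+1}$, then
\begin{equation}\label{eq:back}
\sE_{j-1}=\sE_{j+1}\iff B_j=A_{j+1}.
\end{equation}

Shtukas of a given type and degree form a Deligne--Mumford stack, smooth of relative dimension $N$ over $U^N$ \cite{Laf,Lau}. For a quaternion algebra, Lau's criterion \cite[Theorem~A]{Lau} says that this stack is proper over $U^N$ if and only if there are more than $N$ ramified places. This holds in our case.

Let $I=\nu\cdot\infty$. A \emph{level structure} is a $\sD$-linear trivialization of $\sE|_{S\times I}$ which turns $\tau$ into the identity. It trivializes every $\sE_j$ along $I$. Level structures form a finite \'etale covering of the stack of shtukas, and we denote this covering by $M_N^\eps$. We allow all degrees, so $M^\eps_N$ is a disjoint union of proper stacks over $U^N$.

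Let $M$ be a geometric fibre of $M_N^\eps\to U^N$. We write $\equiv$ for numerical equivalence on $M$. Since $\sE_j|_\infty$ is trivial, $c_1(\sE_j|_x)\equiv0$ for every constant $x$. Viewing the lines as line bundles, we put
$$\omega_j:=c_1(A_j)\equiv-c_1(B_j).$$

\begin{lem}\label{lem:ample}
For $\nu\gg0$, each $M^\eps_N$ is a disjoint union of smooth projective $U^N$-schemes. On every geometric fibre some combination $\sum c_j\omega_j$ with all $c_j>0$ is ample.
\end{lem}
\begin{proof}
Up to twisting by $\sO(\infty)$ there are finitely many degrees, and in a fixed degree the $\sE_j$ form a bounded family. Choose $c\geq1$ with $\sD(c)$ globally generated. We can then choose $\nu$, and for each degree an integer $n$, such that at every geometric point and for all $j$,
$$\sE_j(n)\text{ is globally generated},\qquad H^0(C,\sE_j(n+c)(-I))=0.$$
Hence, for two geometric points $\sE,\sE'$ of the same degree,
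\begin{equation}\label{eq:rigid}
\text{every map $\sE_i(-c')\to\sE'_j$, $0\le c'\le c$, vanishing on $I$ is zero.}
\end{equation}
In particular objects of $M_N^\eps$ have no automorphisms, so it is an algebraic space.

Restriction to $I$ makes $\pr_*\sE_j(n)$ a subbundle of a trivial bundle, and so defines a morphism $\gamma_j$ to a Grassmannian. We claim that a geometric point is determined by its legs and its images under $\gamma_0,\dots,\gamma_N$. Indeed, let $\sE,\sE'$ have the same legs and images. The kernel of $H^0(\sE_j(n))\otimes\sO\to\sE_j(n)$ is a sum of copies of $\sO(-1)$. Its map to $\sE_j'(n)$ vanishes on $I$, hence is zero. We obtain a map $\sE_j\to\sE_j'$ which is the identity on $I$. By \eqref{eq:rigid} and symmetry these maps are isomorphisms, and they commute with $\sD$, with the modifications and with $\sigma^*\sE_N\cong\sE_0$.

Thus the $\gamma_j$ define a finite morphism over $U^N$. This proves projectivity, and shows that $\sum_j\lambda_j$ is ample, where $\lambda_j=-c_1(\pr_*\sE_j(n))$.

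On a geometric fibre, the quotient at the $j$-th step is $A_j^{\oplus2}$ if its sign is $+$, and $B_j^{\oplus2}$ if its sign is $-$. In both cases $\lambda_{j-1}\equiv\lambda_j+2\omega_j$. Moreover $\lambda_0=q\lambda_N$. Therefore $(q-1)\lambda_N\equiv2\sum\omega_j$, and every $\lambda_j$ is a combination of the $\omega_i$ with positive coefficients.
\end{proof}

We fix such a $\nu$ from now on.

\begin{lem}\label{lem:tangent}
Let $M$ be a geometric fibre of $M_N^\eps$. Then $\Omega^1_M$ is a successive extension of line bundles of classes $2\omega_1,\dots,2\omega_N$. The line $A_1$ is not preserved by the connection $\nabla$ of $\sE_0=\sigma^*\sE$ on any non-empty open subset of $M$.
\end{lem}
\begin{proof}
The Frobenius of the scheme of dual numbers over $S$ factors through $S$. So in a first order deformation of a shtuka with fixed legs, $\sigma^*\sE$ is the constant deformation, and this identification is the connection $\nabla$. Conversely, any deformation of the chain of modifications of the constant $\sE_0$ is a deformation of the shtuka, with a unique level structure.

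Hence $T_M$ is the pull-back, by the tautological section, of the relative tangent bundle of the tower of $\P^1$-bundles over $M$ which parametrizes chains starting at $\sE_0$. Its graded pieces are the $\sHom(A_j,B_j)$, of classes $-2\omega_j$. The piece with $j=1$ is a quotient of $T_M$, and the quotient map is the second fundamental form of $A_1$.
\end{proof}

\section{The \'etale fundamental group}\label{sec:pi1}

Call a morphism a \emph{$\pi_1$-equivalence} if pull-back is an equivalence on finite \'etale coverings. If two of $g$, $h$, $gh$ have this property, so does the third. We shall use four standard facts.
\begin{enumerate}
\item[(E1)] The inclusion of the closed fibre in a proper scheme over a henselian local ring is a $\pi_1$-equivalence \cite[XII, 5.9 bis]{SGA4}. So is the base change of a proper scheme along an extension of algebraically closed fields \cite[X, 1.8]{SGA1}.
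\item[(E2)] A proper morphism whose reduced geometric fibres are points or projective lines is a $\pi_1$-equivalence. Indeed, by (E1) any covering of the source is trivial \'etale locally on the target.
\item[(E3)] If $T_1,T_2$ are closed subschemes and $T_1\cap T_2\to T_2$ is a $\pi_1$-equivalence, then so is $T_1\to T_1\cup T_2$. This is descent along $T_1\sqcup T_2\to T_1\cup T_2$ \cite[IX, 4.7]{SGA1}.
\item[(E4)] The inclusion of the support of an effective ample divisor in a smooth projective variety of dimension at least $3$ is a $\pi_1$-equivalence \cite[XII, 3.5]{SGA2}.
\end{enumerate}

We begin with the case where all legs are equal to one point $b\in U(\Fb)$, of degree $m$ over $\F_q$. Denote this fibre by $M_N^\eps(b)$.

All the $\sE_j$ agree near $b^{q^i}$ for $0<i<m$. By \eqref{eq:sigma}, a line $L$ of $\sE$ at $b$ therefore gives lines $L^{(i)}=F^{i*}L$ at $b^{q^i}$. For $0<i<m$ these are lines of every $\sE_j$, and $L^{(m)}$ is a line of $\sE_0$ at $b$. Define closed subschemes
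$$\Delta_j=\{B_j=A_{j+1}\}\quad(1\le j<N),\qquad \Delta_N=\{B_N^{(m)}=A_1\}.$$
They are zero schemes of sections of line bundles, of classes
\begin{equation}\label{eq:classes}
\Delta_j\equiv\omega_j-\omega_{j+1}\quad(j<N),\qquad\Delta_N\equiv q^m\omega_N-\omega_1.
\end{equation}

\begin{lem}\label{lem:bundle}
Let $N\in\{4,6\}$. Then $\Delta_j$ is a $\P^1$-bundle over $M^\eps_{N-2}(b)$ if $j<N$, and over $M^{-\eps}_{N-2}(b)$ if $j=N$. The fibre parametrizes the line $A_j$. On $\Delta_N$ one has $B_1=A_N^{(m)}$. In particular each $\Delta_j$ is a smooth divisor.
\end{lem}
\begin{proof}
For $j<N$, by \eqref{eq:back} we may delete the steps $j$ and $j+1$. The only datum lost is the line $A_j$, which is arbitrary.

Let $j=N$. For $1\le i\le N-1$ let $\sE'_i$ be the $\eps$-modification of $\sE_i$ along $B_N^{(1)},\dots,B_N^{(m-1)}$. Since $\sE_{N-1}$ is the $\eps$-modification of $\sE_N$ along $B_N$, the bundle $\sigma^*\sE'_{N-1}$ is the $\eps$-modification of $\sE_0$ along $B_N^{(1)},\dots,B_N^{(m)}$. On $\Delta_N$ this is $\sE'_1$. So $\sE'=(\sE'_1,\dots,\sE'_{N-1})$ is a shtuka of type $(N-2,-\eps)$, and $A_N$ is a line of $\sE'_{N-1}$ at $b$.

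Conversely, take such an $\sE'$ and any line $L$ of $\sE'_{N-1}$ at $b$, and form the $L^{(i)}$ with respect to $\sE'$. Let $\sE_i$ be the $(-\eps)$-modification of $\sE'_i$ along $L^{(1)},\dots,L^{(m-1)}$. Let $\sE_N$ be the $(-\eps)$-modification of $\sE_{N-1}$ along $L$. Then $\sE_0:=\sigma^*\sE_N$ is the $(-\eps)$-modification of $\sE_1$ along $L^{(m)}$, so we get a shtuka with $A_N=L$ and $B_1=L^{(m)}$. Since $\sigma^*$ commutes with the formation of return lines, this shtuka lies in $\Delta_N$ and the two constructions are mutually inverse.
\end{proof}

\begin{cor}\label{cor:lef}
Let $N\in\{4,6\}$. Then $\Delta_1\cup\dots\cup\Delta_N$ is the support of an effective ample divisor, and its inclusion in $M^\eps_N(b)$ is a $\pi_1$-equivalence.
\end{cor}
\begin{proof}
By \eqref{eq:classes}, $(q^m-1)\omega_N\equiv\sum_j\Delta_j$ and $\omega_j\equiv\omega_{j+1}+\Delta_j$. So each $\omega_j$ is a combination of all the $\Delta_i$ with positive coefficients. Apply Lemma \ref{lem:ample} and (E4).
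\end{proof}

\begin{prop}\label{prop:fused}
The inclusion $\Delta_1\to M_6^+(b)$ is a $\pi_1$-equivalence.
\end{prop}
\begin{proof}
Put $T_j=\Delta_j\cap(\Delta_1\cup\dots\cup\Delta_{j-1})$. By (E3) and Corollary \ref{cor:lef}, it suffices to show that $T_j\to\Delta_j$ is a $\pi_1$-equivalence for $2\le j\le6$. Let $\rho$ be the projection of the $\P^1$-bundle $\Delta_j$. It is a $\pi_1$-equivalence by (E2).

Let $j\le5$. Then $\Delta_j\cap\Delta_{j-1}$ is the section $A_j=B_{j-1}$ of $\rho$. For $i\le j-2$ the equation of $\Delta_i$ does not involve $A_j$, so $\Delta_j\cap\Delta_i$ is a union of fibres. Thus the fibres of $\rho|_{T_j}$ are points or projective lines, and we conclude by (E2).

Let $j=6$. The base of $\rho$ is $M'=M_4^-(b)$; denote its four divisors by $\Delta'_1,\dots,\Delta'_4$. The first line of $\sE'$ is $A_2$ and its last return line is $B_5$, so $\Delta'_4=\{B_5^{(m)}=A_2\}$. By Lemma \ref{lem:bundle},
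\begin{align*}
\Delta_6\cap\Delta_5&=\{A_6=B_5\}=:\Sigma,\\
\Delta_6\cap\Delta_1&=\{A_6^{(m)}=A_2\}=:\Sigma',\\
\Delta_6\cap\Delta_i&=\rho^{-1}(\Delta'_{i-1})\qquad(i=2,3,4).
\end{align*}
Here $\Sigma$ is a section and $\Sigma'\to M'$ is a universal homeomorphism. They meet exactly over $\Delta'_4$.

Put $T=\Sigma\cup\rho^{-1}(\Delta'_1\cup\Delta'_2\cup\Delta'_3)$, so that $T_6=T\cup\Sigma'$. As before, $T\to\Delta_6$ is a $\pi_1$-equivalence. Further, $T\cap\Sigma'$ is the preimage in $\Sigma'$ of $\Delta'_1\cup\dots\cup\Delta'_4$. Hence $T\cap\Sigma'\to\Sigma'$ is a $\pi_1$-equivalence, by Corollary \ref{cor:lef} for $M'$. By (E3) so is $T\to T_6$, and therefore so is $T_6\to\Delta_6$.
\end{proof}

Now we let the legs vary. Let $\sX\to(U\times U)_{\Fb}$ be the pull-back of $M_6^+$ under $(a,b)\mapsto(a,a,b,b,b,b)$. Let $\sY\subset\sX$ be the locus $\sE_0=\sE_2$. Deleting the first two steps exhibits $\sY_{(a,b)}$ as a $\P^1$-bundle over $M_4^+(b)$. In each degree, $\sX$ and $\sY$ are smooth and projective over the base.

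\begin{lem}\label{lem:surj}
For every geometric point $(a,b)$, restriction of finite \'etale coverings from $\sX_{(a,b)}$ to $\sY_{(a,b)}$ is fully faithful.
\end{lem}
\begin{proof}
Let $a\neq b$ be in $U(\Fb)$. Modifications at distinct points commute, so we may rewrite a shtuka with legs $(a,a,b,b,b,b)$ as a chain $\sE_0,\dots,\sE_6$ with legs $(b,b,b,b,a,a)$. Send it to
$$(\sigma^*\sE_4,\ \sigma^*\sE_5,\ \sE_0,\dots,\sE_4),$$
which has legs $(a^q,a^q,b,b,b,b)$. This is a morphism $\sX_{(a,b)}\to\sX_{(a^q,b)}$. It is bijective on geometric points, because $\sigma^*$ is invertible over a perfect field. It also maps $\sY_{(a,b)}$ bijectively to $\sY_{(a^q,b)}$. By (E2) both maps are $\pi_1$-equivalences. Iterating and using Proposition \ref{prop:fused}, we see that the lemma holds at all points $(a,a^{q^n})$ with $a\in U(\Fb)$ and $n\geq0$. These points are Zariski dense in $U\times U$.

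Full faithfulness at a point $s$ means that $\pi_0(X'|_{\sY_s})\to\pi_0(X')$ is bijective for every finite \'etale covering $X'\to\sX_s$. In a smooth proper family, $\pi_0$ of the geometric fibres is locally constant. So if $X'$ extends over a connected base, the condition holds at one geometric point of that base if and only if it holds at all of them.

A covering of the geometric generic fibre extends over an integral scheme which is quasi-finite and dominant over $U\times U$. The image of this scheme meets our dense set, so the lemma holds at the generic point. A covering of any other fibre extends over the strict henselization, by (E1), and the lemma follows there from the generic case.
\end{proof}

From now on we take $b=0$ and regard $\sY\subset\sX$ as families over the $a$-line $U_{\Fb}$. The scheme $M_4^+(0)$ is non-empty: take the constant bundle $\sD$ and modify it back and forth twice. Choose a connected component $Z$ of it. By Lemma \ref{lem:surj} this singles out components of $\sY$ and $\sX$ with connected geometric fibres, which we again call $\sY$ and $\sX$. Every $\sY_a$ is a $\P^1$-bundle over a base change of $Z$.

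\noindent{\bf Notation.} Let $k\supset\Fb$ be algebraically closed, and let $\theta\in k$ be transcendental over $\Fb$. We put
$$X=\sX_\theta,\qquad Y=\sY_\theta.$$
Thus $X$ is a smooth projective $k$-variety of dimension $6$, and $Y$ is a smooth connected divisor in it.

\begin{thm}\label{thm:iso}
The map $\pi_1^{\text{\rm\'et}}(Y)\to\pi_1^{\text{\rm\'et}}(X)$ is an isomorphism.
\end{thm}
\begin{proof}
It is surjective by Lemma \ref{lem:surj}. Let $R$ be the henselization of $U_{\Fb}$ at $a=0$, embedded in $k$ so that $a\mapsto\theta$. By Proposition \ref{prop:fused} and (E1), $\sY_R\to\sX_R$ is a $\pi_1$-equivalence. Both $Y\to Z$ and $\sY_R\to Z$ are $\pi_1$-equivalences, by (E1) and (E2), hence so is $Y\to\sY_R$. Thus every covering of $Y$ extends to $\sX_R$, and in particular to $X$.
\end{proof}

The proof also shows that $X\to\sX_R$ is a $\pi_1$-equivalence. At the closed points other than $0$ the situation is different.

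\begin{thm}\label{thm:closed}
Let $c\in U(\Fb)$, $c\neq0$. Then $\pi_1^{\text{\rm\'et}}(\sY_c)\to\pi_1^{\text{\rm\'et}}(\sX_c)$ is not injective.
\end{thm}
\begin{proof}
Let $m$ be the degree of $c$ and $Q=q^m$. Now let $R$ be the henselization of $U_{\Fb}$ at $c$, with uniformizer $\varpi=a-c$ and fraction field $L$. On $\sX_R$ no leg meets $c^{q^i}$ for $0<i<m$. Hence by \eqref{eq:sigma},
$$\sE_0|_c=F^{m*}(\sE|_c),\qquad\sE_2|_c=\sE|_c.$$
The first two steps give an isomorphism $F^{m*}(\sE|_c)\cong\sE|_c$ on $\sX_L$ and on $\sY_R$. By \cite[4.1.1]{Ka}, its invariants form a lisse $\F_Q$-sheaf $\mathbb L$ on each of these schemes.

Suppose that the map is injective. By Lemma \ref{lem:surj} and (E1), $\sY_R\to\sX_R$ is then a $\pi_1$-equivalence, so $\mathbb L|_{\sY_R}$ extends to $\sX_R$. By Lemma \ref{lem:surj} again, the extension agrees with $\mathbb L$ on $\sX_L$. Choose $x\in\sX(R)$ whose closed point is not in $\sY$. Since $R$ is strictly henselian, $x_L^*\mathbb L$ is constant.

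The $W_j=x^*\sE_j|_c$, $j=0,1,2$, are $R$-lattices in one $L$-vector space, and $\varpi W_1\subset W_0,W_2\subset W_1$. Let $\Lambda$ be the lattice spanned by the invariant vectors. Then $F^{m*}\Lambda=\Lambda$ and $F^{m*}W_2=W_0$. For two lattices let $d(W,W')$ be the least $n$ with $\varpi^nW\subset W'\subset\varpi^{-n}W$. This is a metric, and $F^{m*}$ multiplies it by $Q$. We get
$$Q\,d(\Lambda,W_2)=d(\Lambda,W_0)\le d(\Lambda,W_2)+1.$$
As $Q\geq4$, this forces $W_0=\Lambda=W_2$. But the images of $W_0$ and $W_2$ in $W_1/\varpi W_1$ are the lines $B_1$ and $A_2$ at the closed point of $x$, and these are distinct. This is a contradiction.
\end{proof}

We turn to Nori's fundamental group scheme. The next argument is modelled on the study of minimal weights of Hilbert modular forms by Diamond and Kassaei \cite{DK}.

\begin{lem}\label{lem:forms}
No finite \'etale covering of $X$ or of $Y$ has a non-zero global $1$-form.
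\end{lem}
\begin{proof}
Coverings of $Y$ are $\P^1$-bundles over base changes of coverings of $Z$. Coverings of $X$ specialize to coverings of $\sX_0$, as noted after Theorem \ref{thm:iso}. By semi-continuity it suffices to treat a connected covering $M'$ of $M_N^+(0)$, for $N=4,6$. We keep the notation $\Delta_j$, $\omega_j$ for the pull-backs to $M'$.

Let $P_j$ be a fibre of the $\P^1$-bundle $\Delta_j$. By Lemma \ref{lem:bundle}, with $m=1$, the non-zero intersection numbers with the $\omega_i$ are
$$\omega_j\cdot P_j=-1,\qquad\omega_{j+1}\cdot P_j=1\quad(j<N),\qquad\omega_1\cdot P_N=q.$$
By \eqref{eq:classes} we have $\Delta_{j+1}\cdot P_j>0$, with indices modulo $N$. Some $\Delta_j$ is non-empty on $M'$ by Corollary \ref{cor:lef}, hence all of them are.

If $M'$ has a non-zero $1$-form, then by Lemma \ref{lem:tangent} there is a divisor $\Theta\geq0$ with $\Theta\equiv2\omega_i$ for some $i$. Subtracting the $\Delta_j$ as long as possible, write $\Theta=\Theta'+\sum n_j\Delta_j$, where $n_j\geq0$, $\Theta'\geq0$, and no $\Theta'-\Delta_j$ is effective. Then $\Theta'\equiv\sum k_j\omega_j$ for integers $k_j$ with
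$$\textstyle\sum k_j=2-(q-1)n_N.$$
Since $q\geq4$, this sum is either $2$ or negative.

On the other hand $\Theta'\cdot P_j\geq0$ for all $j$, for otherwise $\Theta'$ would contain the reduced divisor $\Delta_j$. This says that
$$k_1\le k_2\le\dots\le k_N\le qk_1.$$
So the $k_j$ are all zero or all positive, and their sum is $0$ or at least $4$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:nori}
The group schemes $\pi^N(X)$ and $\pi^N(Y)$ are pro-\'etale, and $\pi^N(Y)\to\pi^N(X)$ is an isomorphism.
\end{cor}
\begin{proof}
An essentially finite bundle becomes trivial after pulling back to a finite \'etale covering and then by a power of Frobenius. On that covering a trivial bundle has only the trivial connection, by Lemma \ref{lem:forms}. So by Cartier descent the Frobenius pull-backs are not needed, and the bundle is \'etale trivializable. Now apply Theorem \ref{thm:iso}.
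\end{proof}

\section{Stratified bundles and numerically flat bundles}\label{sec:bundles}

In this section we study the universal shtuka on $X\times_{\F_q}C=X\times_kC_k$. The map $\tau:\sigma^*\sE\dashrightarrow\sE$ is an isomorphism away from $t=0$ and $t=\theta$. Over $Y$ it is an isomorphism away from $t=0$. Putting $E_s=\sE|_s$ for $s\in C(k)$, we get from \eqref{eq:sigma}
\begin{equation}\label{eq:family}
F^*E_s\cong E_{s^q}\quad\text{on $X$ if $s^q\neq0,\theta$, and on $Y$ if $s^q\neq0$.}
\end{equation}
By means of $\tau$, the connection $\nabla$ of $\sigma^*\sE$ becomes a connection on $\sE$ in the direction of $X$, with possible poles along $t=0$ and $t=\theta$.

\begin{lem}\label{lem:pole}
The connection $\nabla$ does not preserve $\sE$, nor its completion, along $t=\theta$.
\end{lem}
\begin{proof}
Near $t=\theta$ we have $\sE=\sE_2$. Over $X\setminus Y$ the lines $B_1$ and $A_2$ are distinct, so $\sE_1=\sE_0+\sE_2$ by Nakayama's lemma. If $\nabla$ preserved $\sE_2$, it would preserve $\sE_1$ over $X\setminus Y$. It would then preserve $A_1=(t-\theta)\sE_1/(t-\theta)\sE_0$, contrary to Lemma \ref{lem:tangent}. The same argument applies to the completions.
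\end{proof}

Let $S$ be a $k$-scheme. A \emph{family of stratified bundles} on $X$ over $S$ is a vector bundle $H$ on $X\times_kS$ with an action of $\Diff(X\times_kS/S)$. By the relative form of the Katz--Gieseker theorem \cite[Theorem~1.2]{Ha}, this is the same as a sequence of successive descents $H^{(n)}$ of $H$ along the relative Frobenius. We may use the $q$-th power Frobenius for this.

The projection $X^{(q)}\to X$ is an isomorphism of $\F_q$-schemes, and it identifies the relative Frobenius of $X\times_kC_k/C_k$ with $\sigma$. So the constant sequence $(\sE,\tau)$ defines a stratified structure wherever $\tau$ is invertible over a $\sigma$-stable base. We obtain two objects:
\begin{itemize}
\item a family $E$ of stratified bundles of rank $4$ on $Y$, over the affine line $S=C_k\setminus\{0\}$;
\item a stratified bundle $G$ on $X_K/K$, where $K=k(t)$, which extends $E_K$.
\end{itemize}

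We shall use the following theorem of Sun and Zhang \cite[Theorem~I]{SZ}. If a morphism of smooth projective varieties over an algebraically closed field is surjective on $\pi_1^{\text{\'et}}$, then the pull-back of stratified bundles is fully faithful.

\begin{thm}\label{thm:family}
Let $S'\subset S$ be a non-empty open subset. Then $E|_{Y\times S'}$ is not the restriction of a family of stratified bundles on $X$ over $S'$.
\end{thm}
\begin{proof}
Suppose it is the restriction of $H$. The horizontal maps $H_K\to G$ are the intersection of the decreasing sequence of finite-dimensional $K$-spaces $\mathrm{Hom}(H_K^{(n)},G^{(n)})$. So their formation commutes with the passage to $\overline K$. The same holds in the other direction and on $Y$. By Theorem \ref{thm:iso}, (E1) and the theorem of Sun and Zhang, we conclude that $H_K\cong G$.

As an isomorphism of bundles, this extends over a dense open subset of $S'$. Hence for all but finitely many $s\in C(k)$, the lattice
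$$\Lambda_s=\sE\otimes\sO_{C_k,s}\subset G$$
is stable under all differential operators of $X$. The points $\theta^{q^n}$ are pairwise distinct, so this holds for some $s=\theta^{q^n}$.

The iterate $\tau^n:\sigma^{n*}\sE\dashrightarrow\sE$ is an isomorphism away from $0,\theta,\dots,\theta^{q^{n-1}}$. Thus $\Lambda_s=\sigma^{n*}\Lambda_\theta$. As $\sigma$ is faithfully flat, $\Lambda_\theta$ is the $n$-th Frobenius descent of the stratified bundle $\Lambda_s$. It is therefore preserved by the connection of $G^{(n)}$, which is $\nabla$. This contradicts Lemma \ref{lem:pole}.
\end{proof}

\begin{rmk}
The member of $E$ at $s\in S(k)$ is the sequence $(E_{s^{1/q^n}}|_Y)_{n\geq0}$. At most one of the points $s^{1/q^n}$ equals $\theta$. By \eqref{eq:family} a tail of this sequence is a stratified bundle on $X$, and a Frobenius pull-back of that tail extends the given member. The generic member extends to $G$. So all members of $E$ extend to $X$, although the family does not.
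\end{rmk}

Recall that a vector bundle is numerically flat if it and its dual are nef. This property is stable under extensions and under pull-back, and a bundle has it if its Frobenius pull-back does. A bundle whose iterated Frobenius pull-backs lie in a bounded family is numerically flat. Indeed, on any curve the degrees of the quotient line bundles of these pull-backs, and of their duals, are bounded below, while Frobenius multiplies degrees by $q$.

\begin{thm}\label{thm:S}
Restriction of numerically flat bundles from $X$ to $Y$ is not an equivalence. That is, $\pi^S(Y)\to\pi^S(X)$ is not an isomorphism.
\end{thm}
\begin{proof}
Put $\theta'=\theta^{1/q}$ and $u=t-\theta$. By \eqref{eq:family}, $E_\theta$ is numerically flat on $X$ and $E_{\theta'}|_Y$ is numerically flat on $Y$. Taking extensions, we get two inverse systems of numerically flat bundles,
$$\sE/u^n\sE\ \text{ on }X,\qquad J_n=(\sE/(t-\theta')^n\sE)|_Y\ \text{ on }Y,$$
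each with the endomorphism $t$. The map $\tau$ gives an isomorphism of systems $F^*J_n\cong(\sE/u^n\sE)|_Y$ which carries $F^*(t)$ to $t$.

Suppose that restriction is an equivalence. Then $(J_n,t)$ is the restriction of a system $(H_n,t)$ of numerically flat bundles on $X$. By full faithfulness,
$$F^*H_n\cong\sE/u^n\sE$$
compatibly with $t$ and with the transition maps. The canonical connections of the $F^*H_n$ commute with Frobenius pull-backs of morphisms. They therefore define a $k[[u]]$-linear connection $\nabla'$ on the completion $\widehat\sE$ of $\sE$ along $t=\theta$.

We compare $\nabla'$ with $\nabla$. Since $u\widehat\sE\subset\widehat\sE_0\subset u^{-1}\widehat\sE$, the difference $u^2(\nabla-\nabla')$ is a linear map $\widehat\sE\to\widehat\sE\otimes\Omega^1_X$. By the theorem on formal functions it lies in the completion at $\theta$ of the coherent sheaf
$$\pr_*\big(\sEnd(\sE)\otimes\Omega^1_X\big)$$
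on $C_k$. This sheaf is torsion free. It vanishes near $\infty$, because $E_\infty$ is trivial and $H^0(X,\Omega^1_X)=0$ by Lemma \ref{lem:forms}. So it is zero, and $\nabla=\nabla'$. Hence $\nabla$ preserves $\widehat\sE$, which contradicts Lemma \ref{lem:pole}.
\end{proof}

\end{document}
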